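\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\newcommand{\ul}{{\boldsymbol{\lambda}}}
\newcommand{\uo}{{\boldsymbol{\emptyset}}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
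\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Derived embeddings of blocks of Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C20, 16E35, 05E10}

\begin{abstract}
Jacon and Lecouvey have shown that the Uglov map sends the $l$-partitions in a block $B$ of weight $w$ of an Ariki-Koike algebra to partitions in a block $b$ of the same weight of a Hecke algebra of type $A$. We prove that, in characteristic $0$ or greater than $w$, this map is induced, up to explicit signs, by a fully faithful functor from the perfect complexes over $B$ to the perfect complexes over $b$. In particular, $B$ is the endomorphism algebra of a complex of projective $b$-modules without self-extensions. An example shows that the condition on the characteristic cannot be omitted.
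\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ of characteristic $p\geq0$ and $\eta\in\F^*$. We assume that $1+\eta+\dots+\eta^{e-1}=0$ for some $e\geq2$, and take $e$ minimal. For a multicharge $\bs=(s_1,\dots,s_l)\in\Z^l$, the Ariki-Koike algebra $\mathcal H_n^{\bs}$ is the quotient of the affine Hecke algebra of $GL_n$ with parameter $\eta$ by the relation
$$(X_1-\eta^{s_1})\cdots(X_1-\eta^{s_l})=0.$$
For $\eta=1$, we follow \cite{BK1} and use the degenerate affine Hecke algebra, with the relation $\prod_c(X_1-s_c)=0$. Only the multiset of the $s_c$ modulo $e$ matters, so we always suppose that $s_1\leq\dots\leq s_l\leq s_1+e$.

For $l=1$ we get the Hecke algebra of the symmetric group. Its blocks are labelled by an $e$-core and a weight $w$, and the weight has a strong structural meaning. Blocks of equal weight are derived equivalent \cite{CR}. If $p=0$ or $p>w$, they are derived equivalent to the wreath product of a zigzag algebra with $\mathfrak S_w$ \cite{CK,Ev}.

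For $l>1$, the blocks were classified in \cite{LM,Br} and their weights were defined by Fayers \cite{Fa}. The main theorem of Jacon and Lecouvey \cite{JL} reduces these weights to level one: the Uglov map $\tau$ sends an $l$-partition of weight $w$ to a partition of $e$-weight $w$. It thereby attaches to each block $B$ a block $b$ of type $A$ with the same weight. This theorem has since been extended to arbitrary multicharges by Li and Tan \cite{LT}, and to other classical affine types by Hu, Huang, Li and Qi \cite{HHLQ}. The Uglov map has also been used to study Scopes equivalences between blocks of the same level \cite{LT,CT}. In these works, the relation between $B$ and $b$ is a relation between labels of Specht modules. A remark in \cite[\S4.2]{JL} suggests that the algebras themselves might be related.

Our purpose is to establish such a relation. Write $\per A$ for the homotopy category of bounded complexes of finitely generated projective $A$-modules. We prove (Theorem \ref{main}) that \emph{for every $e$, every $l$ and every block $B$ of weight $w$, with $p=0$ or $p>w$, there is a fully faithful triangulated functor
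$$\sU:\per B\longrightarrow\per b$$
which induces the Uglov map, with explicit signs, on Grothendieck groups.} So one block of type $A$ of weight $w$ contains, in this sense, all the blocks of weight $w$ in all levels. Complexes are needed even in small cases. The statement is false for $\eta=1$ and $p=w=2$. We do not know what happens when $\eta\neq1$ and $0<p\leq w$.

On Grothendieck groups, our functor is the embedding of a level $l$ module for $\widehat{\mathfrak{sl}}_e$ in a level one module which underlies Frenkel's level-rank duality \cite{Fr}. To lift it, we use the categorical vertex operators of Cautis and Licata \cite{CL}. In characteristic $0$, they proved commutation relations for these complexes and deduced from \cite{Ca} an action of the KLR algebras of finite type. We apply their construction to a cycle of $e$ spherical objects, with modes depending on $\bs$. By reading the complexes as Lie superalgebra cohomology, we construct directly an action of the affine KLR algebras, which gives a categorical action of level $l$. We prove all the properties of the complexes that we need.

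The second section recalls the blocks and the Uglov map. The third one studies the vertex complexes, and the fourth contains the main theorem. The last section gives consequences and examples.

\section{Blocks and abaci}

This section collects known results, in the form in which they will be used.

\subsection{Blocks and weights}\label{blocks}

Let $I=\Z/e\Z=\{0,\dots,e-1\}$. Let $\alpha_i$, $\Lambda_i$ and $Q^+=\bigoplus_i\mathbb N\alpha_i$ be the usual data for $\widehat{\mathfrak{sl}}_e$, and put $m_{ij}=-(\alpha_i,\alpha_j)$ for $i\neq j$. With $\Lambda=\sum_c\Lambda_{s_c}$ and $\beta=\sum_i\beta_i\alpha_i$, set
$$w(\beta)=(\Lambda,\beta)-\tfrac12(\beta,\beta),\qquad N_i(\beta)=(\Lambda-\beta,\alpha_i).$$
Then $w(\beta\pm\alpha_i)=w(\beta)\pm N_i(\beta)-1$.

A block $B$ consists of the $l$-partitions with a given residue content $\beta$, and its weight is $w(\beta)$. By \cite{BK1}, $B$ is the cyclotomic KLR algebra $R^\Lambda_\beta(\F)$. This graded algebra is generated by orthogonal idempotents $1_\bi$, for the words $\bi=i_1\cdots i_n$ of content $\beta$, commuting elements $x_1,\dots,x_n$, and elements $\psi_1,\dots,\psi_{n-1}$ which exchange adjacent letters. Generators in disjoint positions commute, and the other \emph{KLR relations} are as follows.
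\begin{itemize}
\item On two equal letters, $\psi_a,x_a,x_{a+1}$ satisfy the nil-Hecke relations.
\item On two letters $i\neq j$, the element $\psi_a$ exchanges $x_a$ and $x_{a+1}$, and $\psi_a^2=Q_{ij}(x_a,x_{a+1})$. Here $Q_{ij}(x,y)=Q_{ji}(y,x)=\pm(x-y)^{m_{ij}}$.
\item The braid relation holds, except on three letters $iji$ with $i\neq j$, where its two sides differ by the divided difference of $Q_{ij}$.
\end{itemize}
Finally, one imposes $x_1^{(\Lambda,\alpha_{i_1})}1_\bi=0$. There is an anti-involution fixing the generators, so we need not distinguish $B$ from its opposite.

We will recognise $R_\beta^\Lambda$ by the following combination of two theorems of Rouquier \cite[Th.~4.12, Th.~4.25]{Ro}, the second of which rests on \cite{KK}. See also \cite[\S3]{LW}.

\begin{Th}\label{rou}
Let $\cT_\beta$ be Hom-finite idempotent complete $\mathbb C$-linear categories, zero for $\beta\notin Q^+$, with biadjoint functors $\sE_i:\cT_{\beta+\alpha_i}\to\cT_\beta$ and $\sF_i:\cT_\beta\to\cT_{\beta+\alpha_i}$. Assume that:
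\begin{enumerate}
\item there are nilpotent endomorphisms $x$ of the $\sE_i$ and morphisms $\psi:\sE_j\sE_i\to\sE_i\sE_j$ satisfying the KLR relations;
\item the $\sF_i$ are locally nilpotent, and $[\sE_i,\sF_j]=\delta_{ij}N_i(\beta)$ on the split Grothendieck group of $\cT_\beta$;
\item there is $v\in\cT_0$ with $\End(v)=\mathbb C$ such that $T_\beta=\bigoplus_\bi\sF_{i_n}\cdots\sF_{i_1}v$ is an additive generator of $\cT_\beta$, the sum being over the words of content $\beta$.
\end{enumerate}
Then the mates of $x$ and $\psi$ define an isomorphism $R^\Lambda_\beta(\mathbb C)\simeq\End(T_\beta)$.
\end{Th}

Let $\mathcal F_\bs=\bigoplus_\beta\mathcal F_{\bs,\beta}$ be the Fock space, with the $l$-partitions as an orthonormal basis and with Chevalley operators $e_i,f_i$. If $S^\ul$ denotes the Specht module, the map
$$\ch:K_0(\per B)\to\mathcal F_{\bs,\beta},\qquad [P]\mapsto\sum_{\ul}\sum_r(-1)^r\dim\Hom(P,S^\ul[r])\,\ul$$
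is an isometric embedding for the Euler form. The classes $[B1_\bi]$ span $\Q\otimes K_0(\per B)$, and $\ch[B1_\bi]=f_{i_n}\cdots f_{i_1}\uo$ (see \cite{BK2}).

\subsection{Uglov map and signs}

The $c$-th abacus of $\ul$ has beads in the positions $\lambda^c_a-a+s_c$, for $a\geq1$. Send its bead in position $qe+r$, where $0\leq r<e$, to the position $(ql+l-c)e+r$ of a single abacus. This is row $ql+l-c$ of runner $r$. The resulting partition, of charge $s=\sum_cs_c$, is $\tau(\ul)$ \cite{Ug}. The map $\tau$ is injective.

\begin{Th}[{\cite[Cor.~2.23, Th.~3.7]{JL}}]\label{JL}
The partitions $\tau(\ul)$, for $\ul$ in a block $B$ of weight $w$, have the same $e$-core and have $e$-weight $w$.
\end{Th}

We denote by $b$ the block of type $A$ which contains them.

\begin{Def}
Fix $q_0\ll0$. List the beads of $\ul$ in positions at least $q_0e$, component by component and decreasingly in each component. Take the sign of the permutation which puts their new positions in decreasing order, and divide it by the corresponding sign for $\uo$. The result $\varepsilon(\ul)$ does not depend on $q_0$. The \emph{signed Uglov map} is the linear map $\widehat\tau:\ul\mapsto\varepsilon(\ul)\tau(\ul)$.
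\end{Def}

Let $\mathcal S$ be the ring of symmetric functions in $e$ alphabets $X_r$, $r\in I$, with its usual scalar product. For a partition $\lambda$ of charge $s$ with $e$-quotient $(\nu^r)_{r\in I}$, put $\mathsf q(\lambda)=\pm\prod_rs_{\nu^r}[X_r]$. The sign is that of the permutation sorting the beads when they are listed runner by runner, normalised to be $1$ on the $e$-core. Then $\mathsf q$ is an isometry on the span of each block, and so is $\Upsilon=\mathsf q\circ\widehat\tau$. In plethystic notation, set
$$A_i=X_i-X_{i-1},\qquad V_{i,m}=\sum_{k\geq0}h_{m+k}[A_i]\,h_k[-A_i]^\perp,$$
and let $\sigma_i$ exchange $X_{i-1}$ and $X_i$.

\begin{Prop}\label{boson}
Let $\beta$ be the content of a block. On $\mathcal F_{\bs,\beta}$, with signs depending only on $i$ and $\beta$, we have:
\begin{enumerate}
\item $\Upsilon f_i=\pm V_{i,N_i(\beta)-1}\Upsilon$, if $\beta+\alpha_i$ is also the content of a block;
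\item $\Upsilon\exp(-f_i)\exp(e_i)\exp(-f_i)=\pm\sigma_i\Upsilon$.
\end{enumerate}
\end{Prop}

\begin{proof}
View $\ul$ as the exterior product of its beads, listed component by component. The signs in $\Upsilon$ are those produced by reordering this product runner by runner. The operator $f_i$ is the derivation which moves a bead from row $y$ of runner $i-1$ to row $y+l\delta_{i0}$ of runner $i$, summed over $y$.

By the boson-fermion correspondence (Bernstein's formula, \cite[I.5, Ex.~29]{Mac}), inserting a bead in a runner with alphabet $X$ is a homogeneous component of $\sum_{a,k}h_a[X]h_k[-X]^\perp$. Removing one is a component of $\sum_{a,k}h_a[-X]h_k[X]^\perp$. The signs coming from the other runners depend only on the $e$-core. So $f_i$ acts as some $\pm V_{i,m}$, and Theorem \ref{JL} gives $m=N_i(\beta)-1$.

The operator in (2) exchanges the two runners, with the same shift of rows, and attaches a sign to each bead of one of them. This proves (2).
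\end{proof}

\section{Vertex complexes for wreath products}

In this section we construct the functors $\sE_i$ and $\sF_i$ and prove their relations. We work over a field $\kk$. If its characteristic is positive, it must exceed the degrees of all the polynomial functors which occur. Symmetric powers, brackets and traces obey the Koszul sign rule for the cohomological degree.

\subsection{Zigzag algebras and polynomial functors}

Let $Z$ be the zigzag algebra of type $A_{e-1}$, that is, the basic Brauer tree algebra of a line with $e-1$ edges and no exceptional vertex. Its indecomposable projective right modules $P_1,\dots,P_{e-1}$ satisfy $\End(P_j)=\kk[c]/(c^2)$ and $\dim\Hom(P_j,P_{j\pm1})=1$, the other Hom spaces being zero. It has an \emph{internal grading}, with arrows in degree $1$ and $c$ in degree $2$, and a homogeneous symmetrising form taking the value $1$ on each $c$. All our objects are internally graded, and $\Hom$ includes the maps of all internal degrees.

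Let $\cA$ be the dg category of bounded complexes of finitely generated projective right $Z$-modules. The symmetrising form gives a supertrace $\tr$ on $\cA$, which identifies $\Hom(M,L)^*$ with $\Hom(L,M)$. Put
$$L_j=P_j[-j]\quad(1\leq j<e),\qquad L_0=(P_1\to P_2\to\dots\to P_{e-1}),$$
where the differentials of $L_0$ are the arrows and its term $P_j$ is in degree $j+1$.

The twists $t_j(M)=\Cone(\Hom(P_j,M)\otimes P_j\to M)$ and their adjoints $t_j^{-1}$ are dg functors which induce inverse equivalences of the homotopy category \cite{KS}. They preserve $\tr$. Up to shift and homotopy, we have $t_jt_{j+1}P_j=P_{j+1}$ and
$$t_1\cdots t_{e-2}P_{e-1}=L_0=t_{e-1}^{-1}\cdots t_2^{-1}P_1.$$
So $t_1\cdots t_{e-1}$ permutes the $L_i$ cyclically, up to shift. From this and the complexes $\Hom(P_j,L_0)$ we obtain:
\begin{itemize}
\item $H^*\End(L_i)=\kk[c]/(c^2)$, where from now on $c$ is normalised by $\tr(c)=1$;
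\item for $i\neq j$, the space $H^*\Hom(L_i,L_j)$ has dimension $m_{ij}$ and lies in degree $1$ or $-1$.
\end{itemize}
Let $\ell_{ij}$ be the top exterior power of this last space. It is a graded line, and $\ell_{ji}\simeq\ell_{ij}^*$.

Let $W_d=Z\wr\mathfrak S_d$ and $\cP_d=\per W_d$, with $\cP_d=0$ for $d<0$. As in \cite[I, App.~A]{Mac}, we identify a complex $X$ with the \emph{polynomial functor} $\Phi(M)=M^{\otimes d}\otimes_{W_d}X$ on $\cA$. One recovers $X$ as the multilinear part of $\Phi(Z^{\oplus d})$, and the tensor product of functors corresponds to induction. Note that $\Phi(M)$ is a module over the dg Lie algebra $\End(M)$. The algebra $W_d$ is symmetric, so
\begin{equation}\label{CY}
\Hom(\Phi,\Psi)^*\simeq\Hom(\Psi,\Phi).
\end{equation}

Put $Y_L=\Hom(L,-)$, and let $D_L^k\Phi(M)$ be the part of $\Phi(L\oplus M)$ of degree $k$ in $L$. By Frobenius reciprocity, $D^k_L$ has the left adjoint $\Sym^kY_L\otimes-$ and the right adjoint $\Sym^k(\Hom(-,L)^*)\otimes-$.

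The indecomposable projective $W_d$-modules are the tensor products of Schur functors of the $Y_{P_j}$. Since $\sum_{i\in I}[L_i]=0$, we get linear maps
$$\kappa:K_0(\cP_d)\to\mathcal S$$
compatible with products and Schur functors, such that $\kappa[Y_{L_i}]=h_1[A_i]$ for all $i\in I$. The Euler pairing of $L_i$ and $L_j$ is $(\alpha_i,\alpha_j)$, so the Cauchy formula shows that $\kappa$ is an isometric embedding.

\subsection{The functors $E$ and $F$}

We write $C^*$ and $C_*$ for the Chevalley-Eilenberg complexes. The spaces $\Hom(M,L)$ and $\Hom(L,M)$ are abelian subalgebras of $\End(L\oplus M)$.

\begin{Def}
For $L\in\cA$ and $m\in\Z$, let $E_{L,m}\Phi(M)$ be the part of $C^*(\Hom(M,L),\Phi(L\oplus M))$ of weight $m$ for $1_L$. Let $F_{L,m}\Phi(M)$ be the part of $C_*(\Hom(L[1],M),\Phi(L[1]\oplus M))$ of weight $-m$ for $1_{L[1]}$.
\end{Def}

Without the differentials, we have finite sums
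\begin{equation}\label{terms}
E_{L,m}\Phi=\bigoplus_k\Sym^k(\Hom(-,L[1])^*)\otimes D_L^{m+k}\Phi,\qquad
F_{L,m}\Phi=\bigoplus_k\Sym^{m+k}Y_L\otimes D^k_{L[1]}\Phi.
\end{equation}
So $E_{L,m}:\cP_{d+m}\to\cP_d$ and $F_{L,m}:\cP_d\to\cP_{d+m}$. They are the complexes of \cite{CL}, written for an arbitrary object $L$. By \eqref{terms},
\begin{equation}\label{K0}
\kappa\circ[F_{L_i,m}]=V_{i,m}\circ\kappa .
\end{equation}

The $k$-th term of $F_{L,m}$ is left adjoint to that of $E_{L,m}$. Up to invertible scalars, the differential of $E_{L,m}$ inserts the unit $\Phi\to\Hom(-,L)^*\otimes D^1_L\Phi$, and that of $F_{L,m}$ applies the counit $Y_L\otimes D_L^1\Phi\to\Phi$. These two maps are mates. Hence $F_{L,m}$ is left adjoint to $E_{L,m}$, and by \eqref{CY} the two functors are biadjoint.

\begin{Rem}\label{strict}
Let $t$ be a product of twists and their inverses, and let $L'$ be homotopy equivalent to $tL$. The autoequivalence $\Phi\mapsto\Phi\circ t$ of $\cP_d$ intertwines $E_{L',m}$ with $E_{L,m}$, and therefore also their adjoints. Indeed, restricting cochains along $\Hom(M,L)\to\Hom(tM,tL)$ is a quasi-isomorphism on each term of \eqref{terms}, and so is deleting a contractible summand of $tL$ or $L'$.

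In a statement involving only two residues $i,j$, we may thus assume that $L_i$ and $L_j$ are shifts of indecomposable projective modules. For $e\geq3$ we rotate the two residues away from $0$, and for $e=2$ there is nothing to do. We call this the \emph{strict case}.
\end{Rem}

\subsection{Commutation relations}

The next proposition corresponds to relations of \cite{CL}. Our proof of (2), which compares two quotients of polynomial modules, is in the spirit of \cite{KK}.

\begin{Prop}\label{mackey}
Let $\Phi\in\cP_d$.
\begin{enumerate}
\item For $i\neq j$, we have $E_{L_i,m}F_{L_j,m'}\Phi\simeq\ell_{ji}\otimes F_{L_j,m'-m_{ij}}E_{L_i,m-m_{ij}}\Phi$.
\item Put $EF=E_{L_i,N-1}F_{L_i,N-1}$ and $FE=F_{L_i,N+1}E_{L_i,N+1}$. There is a distinguished triangle
$$FE\Phi\to EF\Phi\to\Phi^{\oplus N}\to\quad\text{if }N\geq0,\qquad EF\Phi\to FE\Phi\to\Phi^{\oplus(-N)}\to\quad\text{if }N\leq0.$$
\end{enumerate}
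\end{Prop}

\begin{proof}
We may assume that we are in the strict case, and we take $j=i$ for (2). Put $V=\Hom(L_j,L_i)$ and
$$J_{a,b,a',b'}(M)=\Sym^a\Hom(L_j,M)\otimes\Sym^b(\Hom(M,L_i[1])^*)\otimes D^{a'}_{L_j[1]}D^{b'}_{L_i}\Phi(M).$$
Give $V$ the weight $1$ and $V^*$ the weight $-1$. For a weight-graded module $\cN$ over the Weyl superalgebra of $V\oplus V^*$, set
$$\sC_m(\cN)=\bigoplus_{a+b-a'-b'=m'-m}J_{a,b,a',b'}\otimes\cN_{m+b-b'}.$$
This is a finite sum. It carries the standard (BRST) differential of the two-step nilpotent Lie superalgebra
$$\Hom(L_j[1],M)\oplus\Hom(M,L_i)\oplus\Hom(L_j[1],L_i)$$
acting on $\Phi(L_j[1]\oplus L_i\oplus M)$. Besides the differentials of $\Phi$ and $M$, this has four components, given by the actions of the three summands and by the bracket:
\begin{itemize}
\item $d_1$ lowers $a$ and $a'$, and $d_2$ raises $b$ and $b'$;
\item $d_3$ lowers $a'$, raises $b'$ and acts on $\cN$ through $V^*$;
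\item $d_4$ lowers $a$, raises $b$ and acts on $\cN$ through $V$.
\end{itemize}
Writing out the two composites, we find
$$E_{L_i,m}F_{L_j,m'}\Phi=\sC_m(\Sym V),\qquad F_{L_j,m'}E_{L_i,m}\Phi=\sC_m(\Sym V^*).$$
In other words, they differ only by taking homology or cohomology along the third summand.

If $i\neq j$, then $V$ is odd, and $\Sym V\simeq\ell_{ji}\otimes\Sym V^*$ as modules over the Clifford algebra. The line $\ell_{ji}$ has weight $m_{ij}$. This proves (1).

Now let $i=j$ and $m=m'$. Then $V$ has the basis $1,c$. The elements $u=1^*\in V^*$ and $y=c\in V$ commute, and the Weyl algebra is that of the differential operators in $u,y$. We have module maps
$$\Sym V\to\kk[u^{\pm1},y]/\kk[u,y],\quad1\mapsto u^{-1},\qquad\Sym V^*\to\kk[u,y^{\pm1}]/\kk[u,y],\quad1\mapsto y^{-1}.$$
They are bijective on $\Sym^k$ when $k!\neq0$ in $\kk$. This covers all the terms which occur, as $k$ is at most the degree of $F\Phi$, respectively $E\Phi$. Put
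$$G=\sC_N(\kk[u,y]),\quad U=\sC_N(\kk[u^{\pm1},y]),\quad U'=\sC_N(\kk[u,y^{\pm1}]),\quad X=\sC_N(\kk[u^{\pm1},y^{\pm1}]).$$
Then $EF\simeq\Cone(G\to U)$ and $FE\simeq\Cone(G\to U')$. It is enough to construct the triangles for $\Phi=W_d$, in the derived category of $W_d$-bimodules. Our four complexes are then finite dimensional in each internal degree, so the filtrations below are finite in each degree.

Suppose that $u$ is invertible on $\cN$, and filter $\sC_N(\cN)$ by $b-a$. The graded complex has the differential $d_3$ and splits according to $(a,b)$. Filtering further by the exponent of $y$ leaves $u$ times the action of the identity map $L_i[1]\to L_i$. This is the differential of $\Phi(\Cone(1_{L_i})\oplus M)$, which is acyclic for $a'+b'>0$. As $a+b=a'+b'$, only $J_{0,0,0,0}$ survives. So $\sC_N(\cN)\simeq W_d\otimes\cN_N$, compatibly with the inclusion $U\subset X$.

Suppose that $y$ is invertible, and filter by $b'-a'$ and then by the exponent of $u$. What is left is $y$ times the Koszul differential of the isomorphism $\Hom(L_i,M)\simeq\Hom(M,L_i)^*$, which is acyclic for $a+b>0$. Again $\sC_N(\cN)\simeq W_d\otimes\cN_N$, compatibly with $U'\subset X$.

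We may therefore regard $X$ as a bimodule with sub-bimodules $U$ and $U'$. The monomials $u^{k-N}y^k$ give two decompositions
$$X=\bigoplus_{k\in\Z}X_k=\bigoplus_{k\in\Z}X'_k,\qquad U=\bigoplus_{k\geq0}X_k,\qquad U'=\bigoplus_{k\geq N}X'_k,$$
where $X_k$ and $X'_k$ are copies of $W_d$ generated in internal degree $2k$. Since $W_d$ is nonnegatively graded, the two transition matrices are triangular, and so their diagonal entries are invertible.

If $N\geq0$, the projection $X\to U$ thus restricts to an injection $U'\to U$ with cokernel $W_d^{\oplus N}$. Its composite with $G\to U'$ is the map $G\to U$, because the two maps from $G$ to $X$ agree. The octahedral axiom gives the first triangle. For $N\leq0$, exchange $U$ and $U'$.
\end{proof}

Now attach to each $\beta$ a copy of $\cP_{w(\beta)}$. On this copy, put
$$E_i=E_{L_i,N_i(\beta)+1},\qquad\sE_i=\ell_i(\beta)\otimes E_i,\qquad\sF_i=\ell_i(\beta)^*\otimes F_{L_i,N_i(\beta)-1},\qquad\text{where }\ell_i(\beta)=\bigotimes_{j<i}\ell_{ij}^{\otimes\beta_j}.$$
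The functors $\sE_i$ and $\sF_i$ change $\beta$ into $\beta-\alpha_i$ and $\beta+\alpha_i$, and they are biadjoint. The lines are chosen so that Proposition \ref{mackey}(1) reads $\sE_i\sF_j\Phi\simeq\sF_j\sE_i\Phi$.

Let $v=\kk\in\cP_0$, attached to $\beta=0$. Put $T_\bi=\sF_{i_n}\cdots\sF_{i_1}v$ and $T_\beta=\bigoplus_\bi T_\bi$, over the words of content $\beta$. Let $\cT_\beta\subset\cP_{w(\beta)}$ consist of the direct summands of finite sums of copies of $T_\beta$.

\begin{Prop}\label{pure}
We have $\Hom(T_\beta,T_\beta[r])=0$ in $\cP_{w(\beta)}$ for $r\neq0$, and $\sE_i\cT_\beta\subset\cT_{\beta-\alpha_i}$. The triangles of Proposition \ref{mackey} split for $\Phi\in\cT_{\beta-\alpha_i}$ and $N=N_i(\beta-\alpha_i)$.
\end{Prop}

\begin{proof}
We use induction on the height of $\beta$. For $\beta=0$, we have $\sE_iv=0$ because $w(-\alpha_i)<0$.

Let $T\in\cT_{\beta-\alpha_i}$ and $T'\in\cT_{\beta-\alpha_j}$. By Proposition \ref{mackey} and induction, $\sE_i\sF_jT'$ is an extension of two objects of $\cT_{\beta-\alpha_i}$, or the cocone of a morphism between two such objects. In both cases,
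$$\Hom(\sF_iT,\sF_jT'[r])=\Hom(T,\sE_i\sF_jT'[r])=0\qquad\text{for }r<0.$$
The vanishing for $r>0$ follows from \eqref{CY}. For $i=j$, the connecting morphism of the triangle has its components in $\Hom(T',\sF_i\sE_iT'[1])$ or in $\Hom(T',\sE_i\sF_iT'[1])$. The first space is zero by induction, and the second by what we have just proved. So the triangle splits, and $\sE_i\sF_jT'\in\cT_{\beta-\alpha_i}$ in all cases.
\end{proof}

\subsection{The KLR relations}

\begin{Prop}\label{KLR}
Let $\kk=\Q$. There are nilpotent endomorphisms $x$ of the $\sE_i$ and morphisms $\psi:\sE_j\sE_i\to\sE_i\sE_j$ which satisfy the KLR relations on $\bigoplus_\beta\cT_\beta$.
\end{Prop}

\begin{proof}
We first translate the problem into Lie algebra cohomology. Fix $\beta$ and a word $\bi$ of length $n\leq3$. Let $L=\bigoplus_aL_{i_a}$ and $\g=\End(L)$, and let $\tor\subset\g$ be spanned by the $n$ projections. Define a subalgebra $\n$ and a weight $\chi$ of $\tor$ by
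$$\n=\bigoplus_{a<b}\Hom(L_{i_b},L_{i_a}),\qquad\chi_a=N_{i_a}(\beta-\alpha_{i_1}-\dots-\alpha_{i_{a-1}})+1.$$
Regrouping the cochains gives
$$H^*\Hom(\Psi,E_{i_n}\cdots E_{i_1}\Phi)=H^*(\n,K)_\chi,\qquad K=\Hom\bigl(\Psi,C^*(\Hom(-,L),\Phi(L\oplus-))\bigr),$$
and $K$ is a finite dimensional dg $\g$-module. For any dg $\g$-module $K$ which is semisimple over $\tor$, put
$$\sH_\bi(K)=H^*(\n,K)_\chi=\Ext^*_{(\g,\tor)}(\Delta_\bi,K),\qquad\Delta_\bi=U(\g)\otimes_{U(\tor\oplus\n)}\chi .$$
By the Yoneda lemma, it suffices to define natural operations on the $\sH_\bi(K)$ and to check the relations there. When two distinct letters are exchanged, we keep $\g$ and $K$ and change $\n$ and $\chi$. An operation for words of length two acts in the positions $a,a+1$ through
$$C^*(\n,K)=C^*\bigl(\Hom(L_{i_{a+1}},L_{i_a}),C^*(\mathfrak u,K)\bigr),$$
where $\mathfrak u$ is the sum of the other summands of $\n$. This agrees with horizontal composition of functors.

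The definitions below are invariant under quasi-isomorphisms of pairs $(\g,K)$. The comparison maps of Remark \ref{strict} come from such quasi-isomorphisms (for a complex $L\oplus C$ with $C$ contractible, pass through $\End(L)\times\End(C)$). So a relation involving at most two residues may be checked in the strict case.

We let $x_a$ be the action of $c\in H^0\End(L_{i_a})$, which normalises $\n$. It has internal degree $2$, so it is nilpotent when $K$ is finite dimensional.

\smallskip
\emph{Step 1: equal letters.} Let $\bi=i\cdots i$ and let $K$ be a locally finite $\mathfrak{gl}_n$-module. First suppose that $\g=\mathfrak{gl}_n\oplus c\,\mathfrak{gl}_n$ and that $K$ has zero differential. Then $\n=\n_0\oplus c\,\n_0$, with $\n_0$ the strictly upper triangular matrices. As $\chi_a=N_i(\beta)+2a-1$, the weight $\chi$ is that of the top form $\omega$ on $c\,\n_0$, up to a power of the determinant. We absorb this power in $K$.

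View $K$ as a $GL_n$-equivariant module over $\Sym(c\,\mathfrak{gl}_n)=\kk[\mathfrak{gl}_n^*]$. Up to the factor $\omega$, the complex $C^*(c\,\n_0,K)$ is the Koszul complex which restricts $K$ to $\n_0^\perp$. Its $\n_0$-cohomology of weight zero is its cohomology for the Borel subgroup. So $\sH_\bi(K)$ is, up to shift, the equivariant cohomology of the derived pullback of $K$ to the Grothendieck-Springer resolution $\widetilde{\mathfrak{gl}}_n$. It is classical that
$$R\Gamma(\widetilde{\mathfrak{gl}}_n,\mathcal O)=\kk[\mathfrak{gl}_n^*]\otimes_{\kk[x]^{\mathfrak S_n}}\kk[x],\qquad\kk[x]=\kk[x_1,\dots,x_n].$$
Therefore $\sH_\bi(K)$ lies in the single cochain degree $\binom n2$, and
\begin{equation}\label{springer}
\kk[x]\otimes_{\kk[x]^{\mathfrak S_n}}K^{GL_n}\xrightarrow{\ \sim\ }\sH_\bi(K),\qquad f\otimes k\mapsto f\cdot[k\omega].
\end{equation}
In the dg case, the spectral sequence for the cochain degree then gives the same canonical isomorphism with $H^*K$ in place of $K$.

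For $n=2$, we define $\psi$ as the Demazure operator on the factor $\kk[x]$. For $n=3$, each $\psi_a$ satisfies the twisted Leibniz rule. It also kills $[k\omega]$, since $k\omega$ is the product of an $SL_2$-invariant cocycle of $C^*(\mathfrak u,K)$ with the top form for the positions $a,a+1$. So $\psi_a$ is again the Demazure operator in \eqref{springer}, and all the nil-Hecke relations hold.

\smallskip
\emph{Step 2: distinct letters.} Let $\n^-$ be opposite to $\n$. Its cohomology is odd, hence abelian, and the PBW theorem gives $H^*\Delta_\bi=U(H^*\n^-)\otimes\kk[x]$, whose first factor is an exterior algebra. The highest weight of $H^*\Delta_\bi$ is $\chi$, and its lowest weight is the weight attached to the reversed word.

Let $\bj$ be $\bi$ or its reverse, and let $\res:\sH_\bj(K)\to H^*K$ be the projection on the cochains of degree $0$. For $K=\Delta_\bi$, the cochains of each positive degree form an acyclic complex, for reasons of weight. So $\res$ identifies $\sH_\bj(\Delta_\bi)$ with an extreme weight space of $H^*\Delta_\bi$, which is free of rank one over $\kk[x]$. By the Yoneda lemma, a natural map $\phi:\sH_\bi\to\sH_\bj$ is the same as an element $z$ of this weight space, and it is characterised by $\res\circ\phi=z\cdot\res$.

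In particular, there is a unique natural map
$$\psi:\ell_{ij}\otimes\sH_{ij}\to\sH_{ji}\qquad\text{with}\qquad\res\psi(\Omega\otimes\zeta)=\Omega\cdot\res\zeta .$$
In the strict case it is induced by the chain map
\begin{equation}\label{odd}
\Omega\otimes\zeta\mapsto\Omega\,\zeta_0,
\end{equation}
where $\zeta_0\in K$ is the component of $\zeta$ of cochain degree $0$. This is the odd reflection of Lie superalgebra theory.

The elements $c$ act nilpotently on $H^*\n^-$, so they commute with $\Omega$. Hence $\psi$ exchanges $x_1$ and $x_2$. Its square is given by the determinant of the brackets between bases of $H^*\n$ and $H^*\n^-$. If $m_{ij}=0$, this is $1$. If $m_{ij}=1$, the bracket is $\pm(x_1-x_2)$, because its supertrace vanishes. If $m_{ij}=2$, then $e=2$ and $\g=\mathfrak{gl}(1|1)\otimes\kk[c]/(c^2)$. The brackets are then central and form the matrix $\left(\begin{smallmatrix}1&c\\c&0\end{smallmatrix}\right)$, whose off-diagonal entry is $\pm(x_1-x_2)$ in our normalisation. In all cases $\psi^2=\pm(x_1-x_2)^{m_{ij}}$. Computing $\psi^3$ in two ways shows that the polynomials for $ij$ and $ji$ agree after exchanging the variables. We choose the sign of the isomorphism $\ell_{ji}\simeq\ell_{ij}^*$ so that they are $Q_{ij}$ and $Q_{ji}$.

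For three distinct letters, both sides of the braid relation are maps $\ell_{ij}\otimes\ell_{ik}\otimes\ell_{jk}\otimes\sH_{ijk}\to\sH_{kji}$ given by multiplication in the supercommutative algebra $U(H^*\n^-)$. So they are equal.

We can now pass from $E_i$ to $\sE_i$. Give a functor $\sE_i$ applied at $\beta'$ the name $(i,\beta'_i)$. Attach the $r$-th factor $\ell_{ij}$ of $\ell_i(\beta')$ to the pair of names $(i,\beta_i')$, $(j,r)$. Exchanging two adjacent distinct letters preserves all names, and it removes or inserts exactly the line attached to these two letters. So the maps above give morphisms $\sE_j\sE_i\to\sE_i\sE_j$ of degree zero, with the same relations. On equal letters, $\psi$ acts as the identity on the lines. Generators in disjoint positions commute by the interchange law.

\smallskip
\emph{Step 3: the words $iij$ and $jii$.} We work in the strict case. Let $\g_+=\Hom(L_j,L_i^{\oplus2})$ and $\g_-=\Hom(L_i^{\oplus2},L_j)$, and let $\Omega$ be the product of a basis of $\g_-$. The chain map
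$$C^*(\g_+,K)\to C^*(\g_-,K),\qquad\zeta\mapsto\Omega\,\zeta_0,$$
is equivariant for $\End(L_i^{\oplus2})$, up to a power of the determinant. It thus induces a natural map $\sH_{iij}\to\sH_{jii}$ which intertwines the Demazure operators. On the universal class $[1]\in\sH_{iij}(\Delta_{iij})$, this map agrees with $\psi_1\psi_2$ up to a nonzero constant, by \eqref{odd}. So the two are proportional, and $\psi_1\psi_2$ intertwines the Demazure operators. This is the braid relation on $iij$. Exchanging $\g_+$ and $\g_-$ gives it on $jii$.

\smallskip
\emph{Step 4: the word $iji$.} Let $\delta$ be the difference of the two sides of the required relation, and put $Q=Q_{ij}(x_1,x_2)$. On $jii$, the relations already proved give
$$(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)\psi_1=\psi_1\bigl(\psi_2Q_{ji}(x_1,x_2)-Q_{ji}(x_1,x_3)\psi_2\bigr).$$
By the nil-Hecke relations, this says that $\delta\psi_1=0$. Hence $\delta Q=0$.

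We again work in the strict case. The cohomological degree of $\g$ is then a linear function of the $\tor$-weight. After regrading, dg modules become complexes of ordinary supermodules. Let $\mathfrak k=\mathfrak{gl}_2\oplus\mathfrak{gl}_1\subset\g$, where $\mathfrak{gl}_2$ acts on the two copies of $L_i$. Consider $\tor$-semisimple modules with internal degrees bounded above and finite dimensional graded pieces. Any such $\g$-module embeds in the module $J$ coinduced, in the graded sense, from such a $\mathfrak k$-module $V$, and $J$ is again of this kind. We claim that
$$\sH_{iji}(J)=\Ext^*_{(\mathfrak k,\tor)}(\Delta_{iji},V)$$
lies in degree $1$, and that $Q$ is surjective on it.

By the PBW theorem, $Q$ defines an injective endomorphism of $\Delta=\Delta_{iji}$, and the graded pieces of $\Delta$ and $\Delta/\Delta Q$ have finite filtrations by Verma modules of $\mathfrak k$. So both modules have zero $\Ext^r(-,V)$ for $r\geq2$, and $Q$ is surjective on $\Ext^1(\Delta,V)$.

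To treat degree $0$, we show that $\Delta$ has no nonzero quotient which is locally finite over $\mathfrak{sl}_2$. The $\mathfrak{sl}_2$-weights of $\Delta$ are at most $\chi_1-\chi_3=m_{ij}-2\leq0$. Such a quotient therefore forces $m_{ij}=2$ and has only the weight $0$. The odd root vectors have weight $\pm1$, so they act on it by zero. But then $e=2$, and the sum of the first two projections is a bracket of odd root vectors. It acts on the generator by $\chi_1+\chi_2=N_0(\beta)+N_1(\beta)=l\neq0$. This contradiction proves the claim.

It follows that $\delta=0$ on $\sH_{iji}(J)$. Finally, resolve a finite dimensional $K$ by a bounded below complex $J^\bullet$ of coinduced modules. By the claim, each class of degree $r+1$ comes from $\sH^{r+1}_{iji}(J^{\geq r})$, and this space embeds in $\sH^1_{iji}(J^r)$. By naturality, $\delta=0$ on $\sH_{iji}(K)$.
\end{proof}

\section{Derived embeddings for Ariki-Koike algebras}

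We now identify a block with the endomorphism algebra of $T_\beta$, and then compare the levels $l$ and $1$. In this section $B=R^\Lambda_\beta(\F)$ is a block of weight $w$, with $p=0$ or $p>w$.

\subsection{Blocks as endomorphism algebras}

\begin{Prop}\label{endo}
Assume that $\mu=\Lambda-\beta$ is dominant. Then $T_\beta$ is defined over $\F$, it has no self-extensions, and there is an isomorphism $B\simeq\End(T_\beta)$ which sends $1_\bi$ to the projection on $T_\bi$.
\end{Prop}

\begin{proof}
In characteristic $0$, Propositions \ref{mackey}, \ref{pure} and \ref{KLR} give the hypotheses of Theorem \ref{rou}. The $\sF_i$ are locally nilpotent because $w(\beta'+k\alpha_i)<0$ for large $k$. As everything is defined over $\Q$, we get an isomorphism
$$\theta:R^\Lambda_\beta(\Q)\xrightarrow{\ \sim\ }\End(T_\beta).$$
This settles the case $p=0$.

Let $p>w$ and $\cO=\Z_{(p)}$. For $\gamma\in Q^+$ we have
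$$w(\beta-\gamma)=w-(\mu,\gamma)-\tfrac12(\gamma,\gamma)\leq w.$$
So $T_\beta$ is defined over $\cO$, and the proof of Proposition \ref{pure} for $\beta$ is valid over $\F_p$. The complex of endomorphisms of $T_\beta$ over $\cO$ thus has its cohomology modulo $p$ in degree $0$. Hence $\mathcal E=\End(T_\beta)$ is free over $\cO$ and commutes with base change.

The algebra $R=R_\beta^\Lambda(\cO)$ is free over $\cO$ \cite{Li}. It has a homogeneous symmetrising form $\tr_R$ of degree $-2w$: the form of \cite[Prop.~3.10]{SVV} is a composite of counits from \cite{Ka}, which are defined over $\Z$ (see also \cite{EM}). It suffices to prove that $\theta(R)=\mathcal E$.

\smallskip
\emph{The inclusion $\theta(R)\subset\mathcal E$.} The elements $x$, the equivalences of Remark \ref{strict} and the maps \eqref{odd} are defined over $\cO$. There remains $\psi$ on two equal letters, in the strict case. Let $z_{12},z_{21}$ be the matrix units of $\mathfrak{sl}_2$. A cochain of degree one and weight $\chi$ has the form $k\,z_{12}^*+k'\omega$, with $k,k'$ of $\mathfrak{sl}_2$-weight zero. Send it to $\pr(k)\,\omega$, where $\pr$ is the projection on the invariants, and send the cochains of other degrees to zero. This is a chain map. For invariant $k$, it kills $k\omega$ and sends $x_1(k\omega)$ to $\pm k\omega$. By \eqref{springer}, it induces $\pm\psi$.

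The source and the target of $E_i^2$ have degrees whose sum is $2d-2$, where $d\leq w$ is the intermediate degree. This sum bounds the $\mathfrak{sl}_2$-weights which occur. So in weight zero,
$$\pr=\prod_{r=1}^{w-1}\Bigl(1-\frac{z_{21}z_{12}}{r(r+1)}\Bigr),$$
which is defined over $\cO$.

\smallskip
\emph{Comparison of the traces.} The symmetrising form $(z_1\otimes\dots\otimes z_d)\sigma\mapsto\delta_{\sigma,1}\prod_a\tr(z_a)$ of $W_d$ gives a supertrace on $\cP_d$, which is multiplicative for tensor products. In particular we have $\tr:\mathcal E\to\cO$.

The map $\theta$ carries the KLR degree to the internal degree on each $1_\bi R1_\bi$. Indeed, $x$ has degree $2$, the Demazure operator has degree $-2$, and the degrees of the crossings $ij\to ji$ and $ji\to ij$ add up to $2m_{ij}$. So $\tr\circ\,\theta$ is a trace of degree $-2w$, and it differs from $\tr_R$ by a central element of degree $0$. By \cite{BK2}, the graded Cartan matrix of $R^\Lambda_\beta(\Q)$ is the identity plus terms of positive degree. As this algebra is indecomposable, its central elements of degree $0$ are scalars. Thus $\tr\circ\,\theta=\xi\tr_R$ with $\xi\in\cO$.

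Let us show that $\xi$ is a unit. For $0\neq\gamma\in Q^+$, we have $(\mu+\gamma,\gamma)>0$, since $\mu$ is dominant of positive level. So $(\mu+\gamma,\alpha_i)\geq1$ for some $i$ in the support of $\gamma$. Starting with $\gamma=\beta$, we find a word $\bi$ of content $\beta$ such that
$$m_a=N_{i_a}(\alpha_{i_1}+\dots+\alpha_{i_{a-1}})-1\geq0\qquad\text{for all }a.$$
Such words are the piecewise dominant sequences of \cite{HS}. For $m\geq0$ and $z\in\End(\Phi)$, we claim that
$$\tr(x^m\circ F_{L_i,m}z)=\pm\tr(z).$$
On the $k$-th term of \eqref{terms}, $x$ is the sum of an operator $x'$ on $\Sym^{m+k}Y_{L_i}$, which is $\pm$ the action of $c$, and of an operator on the other factor. For reasons of internal degree, $\tr(x'^r)=0$ unless $r=m+k$. So only $k=0$ and $r=m$ contribute. In that case $x'^m=\pm m!\,c^{\otimes m}$, whose trace on $\Sym^mY_{L_i}$ is $\pm1$. This proves the claim. It gives $\tr\theta(x_1^{m_1}\cdots x_n^{m_n}1_\bi)=\pm1$, so $\xi$ is a unit.

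The lattice $\theta(R)$ is therefore its own dual for $\tr$. Since $\tr(\mathcal E\,\theta(R))\subset\cO$, we conclude that $\mathcal E=\theta(R)$.
\end{proof}

\begin{Prop}\label{wreath}
Without any assumption on $\Lambda-\beta$, there is a fully faithful triangulated functor $\Theta:\per B\to\cP_w$ such that $\kappa\circ[\Theta]=\Upsilon\circ\ch$.
\end{Prop}

\begin{proof}
First let $\Lambda-\beta$ be dominant. A perfect complex without self-extensions and with endomorphism algebra $B$ defines a fully faithful triangulated functor from $\per B$ \cite{Ri}. So Proposition \ref{endo} gives $\Theta$, with $\Theta(B1_\bi)=T_\bi$. If $1_\bi\neq0$, all the initial segments of $\bi$ correspond to blocks. Then \eqref{K0} and Proposition \ref{boson}(1) give
$$\kappa[T_\bi]=\epsilon_\bi\,\Upsilon\ch[B1_\bi],\qquad\epsilon_\bi=\pm1.$$
Both $\kappa\circ[\Theta]$ and $\Upsilon\circ\ch$ are isometries, so $\epsilon_\bi=\epsilon_\bj$ whenever $1_\bi B1_\bj\neq0$. Since $B$ is indecomposable, all the signs are equal. Replacing $\Theta$ by $\Theta[1]$ if necessary, we make them equal to $1$.

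Every weight of an integrable highest weight module is conjugate to a dominant one. So it remains to pass from $\Lambda-\beta$ to its image under a simple reflection. By \cite[Th.~6.4]{CR}, the two blocks are related by a derived equivalence which induces $\pm\exp(-f_i)\exp(e_i)\exp(-f_i)$. By Proposition \ref{boson}(2), we only need an autoequivalence of $\cP_w$ which induces $\sigma_i$. For $i\neq0$ we take $\Phi\mapsto\Phi\circ t_i$, as $t_i$ acts on $K_0(\per Z)$ by the reflection in $[L_i]$. Finally, $\sigma_0$ is a product of the other $\sigma_i$.
\end{proof}

\subsection{Lifting the Uglov map}

We can now prove our main result.

\begin{Th}\label{main}
Let $B$ be a block of weight $w$ of $\mathcal H_n^\bs$, and let $b$ be the block of type $A$, also of weight $w$, which contains the partitions $\tau(\ul)$ for $\ul$ in $B$. Assume that $p=0$ or $p>w$. Then there is a fully faithful $\F$-linear triangulated functor
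$$\sU:\per B\longrightarrow\per b\qquad\text{such that}\qquad\ch\circ[\sU]=\widehat\tau\circ\ch .$$
Explicitly, for every projective $B$-module $P$ and every partition $\lambda$ in $b$,
$$\sum_r(-1)^r\dim\Hom(\sU P,S^\lambda[r])=
\begin{cases}
\varepsilon(\ul)\dim\Hom_B(P,S^\ul)&\text{if }\lambda=\tau(\ul)\text{ with }\ul\text{ in }B,\\
0&\text{otherwise.}
\end{cases}$$
\end{Th}

\begin{proof}
Apply Proposition \ref{wreath} to $B$, and also to $b$ with the charge $s$. In level one $\widehat\tau$ is the identity. So we get fully faithful functors
$$\per B\xrightarrow{\ \Theta\ }\cP_w\xleftarrow{\ \Theta_1\ }\per b,\qquad\kappa\circ[\Theta]=\mathsf q\circ\widehat\tau\circ\ch,\qquad\kappa\circ[\Theta_1]=\mathsf q\circ\ch .$$
Since $p=0$ or $p>w$, the RoCK blocks of weight $w$ are Morita equivalent to $W_w$ \cite[Th.~1.1 and \S1.1]{Ev}. They are derived equivalent to $b$ by \cite[\S7]{CR}. Hence there is an equivalence $\Xi:\cP_w\to\per b$.

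The functor $\Xi\Theta_1$ is fully faithful, so it induces an isometry of the positive definite lattice $K_0(\per b)$ into itself. Such a map has finite order, say $r\geq1$. Put
$$\sU=(\Xi\Theta_1)^{r-1}\,\Xi\,\Theta .$$
This functor is fully faithful, and $[\Xi\Theta_1\sU]=[\Xi\Theta]$. Hence $[\Theta_1\sU]=[\Theta]$. Applying $\kappa$ gives $\mathsf q\circ\ch\circ[\sU]=\mathsf q\circ\widehat\tau\circ\ch$. We conclude because $\mathsf q$ is injective on the span of the partitions in $b$.
\end{proof}

\section{Further remarks and applications}

We record what the theorem says about all the blocks of a given weight. We then show on one block that complexes are needed and that the hypothesis on $p$ cannot be omitted.

\subsection{Blocks of a given weight}

\begin{Cor}
Assume that $p=0$ or $p>w$, and fix one block $b_w$ of weight $w$ of a Hecke algebra of type $A$ with parameter $\eta$. Every block of weight $w$ of every algebra $\mathcal H_n^\bs$, in any level and any rank, is isomorphic to $\End(T)$ for some $T\in\per b_w$ with $\Hom(T,T[r])=0$ for all $r\neq0$.
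\end{Cor}

\begin{proof}
Take the image of $\sU B$ under an equivalence $\per b\simeq\per b_w$ from \cite{CR}.
\end{proof}

\begin{Rem}
Let $A$ be the integer matrix of $[\sU]$ in the bases of indecomposable projective modules. The Cartan matrices satisfy $C_B={}^t\!A\,C_b\,A$. If $D_b$ is the decomposition matrix of $b$, the nonzero rows of $D_bA$ are those indexed by the $\tau(\ul)$, and they are $\varepsilon(\ul)$ times the rows of $D_B$. These numerical statements can also be read off from level-rank duality \cite{Fr}. The theorem lifts them to the algebras.
\end{Rem}

\subsection{Examples}

Take $e=2$, $\bs=(0,1)$ and $n=2$. The algebra $B=\mathcal H_2^\bs$ is a single block of weight $2$, and $b$ is the Hecke algebra of $\mathfrak S_4$. The signed Uglov map is given by the following table.
$$\begin{array}{|c|c|c|c|c|c|}
\hline
\ul&((2),\emptyset)&((1,1),\emptyset)&((1),(1))&(\emptyset,(2))&(\emptyset,(1,1))\\
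\hline
\tau(\ul)&(3,1)&(2,1,1)&(2,2)&(4)&(1^4)\\
\hline
\varepsilon(\ul)&-1&-1&-1&1&1\\
\hline
\end{array}$$

\begin{exa}
Let $p\neq2$. The two indecomposable projective $b$-modules have the characters
$$\ch P_{(4)}=(4)+(3,1)+(2,1,1)+(1^4),\qquad\ch P_{(3,1)}=(3,1)+(2,2)+(2,1,1).$$
The character of $B1_{01}$ is the sum of the first three bipartitions in the table, and that of $B1_{10}$ is the sum of the last three. Hence
$$[\sU(B1_{01})]=-[P_{(3,1)}],\qquad[\sU(B1_{10})]=[P_{(4)}]-[P_{(3,1)}].$$
So $\sU(B1_{10})$ cannot be a shift of a projective module.
\end{exa}

\begin{Prop}
In this example, let $\F$ be algebraically closed of characteristic $p=w=2$, so that $\eta=1$ and $b=\F\mathfrak S_4$. Then there is no fully faithful $\F$-linear triangulated functor $\per B\to\per b$.
\end{Prop}

\begin{proof}
The image $T$ of $B$ under such a functor would have no self-extensions and two non-isomorphic indecomposable summands. The algebra $\F\mathfrak S_4$ is of dihedral type, hence silting-discrete \cite{EJR}. So $T$ is a summand of a silting complex \cite[Th.~2.15]{AM}. As $b$ has only two simple modules, $T$ is itself a tilting complex. The centres of $B$ and $b$ would then be isomorphic \cite{Ri}.

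In $B$ we have $x_1=0$, $x_2\psi_1=\psi_1x_2=0$ and $\psi_1^2=x_2^2$, and $\dim B=8$. Its centre therefore has the basis $1$, $x_21_\bi$, $x_2^21_\bi$ with $\bi\in\{01,10\}$. The square of the radical of this centre has dimension $2$.

In $\F\mathfrak S_4$, denote the class sums by their cycle types. The radical of the centre is spanned by $K_2$, $K_4$, $K_3$ and $1+K_{2,2}$. We have $K_2^2=K_2K_4=K_4^2=K_3$, and all the other products of two of these elements vanish. So the square of the radical has dimension $1$, a contradiction.
\end{proof}

\begin{thebibliography}{HHLQ}

\bibitem[AM]{AM} T. Aihara and Y. Mizuno, Classifying tilting complexes over preprojective algebras of Dynkin type, Algebra Number Theory 11 (2017).

\bibitem[Br]{Br} J. Brundan, Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$, Represent. Theory 12 (2008).

\bibitem[BK1]{BK1} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras, Invent. Math. 178 (2009).

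\bibitem[BK2]{BK2} J. Brundan and A. Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, Adv. Math. 222 (2009).

\bibitem[Ca]{Ca} S. Cautis, Rigidity in higher representation theory, arXiv:1409.0827.

\bibitem[CL]{CL} S. Cautis and A. Licata, Vertex operators and 2-representations of quantum affine algebras, arXiv:1112.6189.

\bibitem[CK]{CK} J. Chuang and R. Kessar, Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture, Bull. London Math. Soc. 34 (2002).

\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, Ann. of Math. 167 (2008).

\bibitem[CT]{CT} J. Chuang and K. M. Tan, Scopes equivalence for blocks of Ariki-Koike algebras, arXiv:2608.11568.

\bibitem[EJR]{EJR} F. Eisele, G. Janssens and T. Raedschelders, A reduction theorem for $\tau$-rigid modules, Math. Z. 290 (2018).

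\bibitem[Ev]{Ev} A. Evseev, RoCK blocks, wreath products and KLR algebras, Math. Ann. 369 (2017).

\bibitem[EM]{EM} A. Evseev and A. Mathas, Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$, arXiv:2209.00134.

\bibitem[Fa]{Fa} M. Fayers, Weights of multipartitions and representations of Ariki-Koike algebras, Adv. Math. 206 (2006).

\bibitem[Fr]{Fr} I. Frenkel, Representations of affine Lie algebras, Hecke modular forms and Korteweg-de Vries type equations, in: Lecture Notes in Math. 933, Springer, 1982.

\bibitem[HS]{HS} J. Hu and L. Shi, Piecewise dominant sequences and the cocenter of the cyclotomic quiver Hecke algebras, Math. Z. 303 (2023).

\bibitem[HHLQ]{HHLQ} W. Hu, F. Huang, Y. Li and X. Qi, Level-rank dualities and moving vectors, arXiv:2604.25340.

\bibitem[JL]{JL} N. Jacon and C. Lecouvey, Cores of Ariki-Koike algebras, Doc. Math. 26 (2021); arXiv:1912.08461.

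\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras, Invent. Math. 190 (2012).

\bibitem[Ka]{Ka} M. Kashiwara, Biadjointness in cyclotomic Khovanov-Lauda-Rouquier algebras, Publ. RIMS 48 (2012).

\bibitem[KS]{KS} M. Khovanov and P. Seidel, Quivers, Floer cohomology, and braid group actions, J. Amer. Math. Soc. 15 (2002).

\bibitem[Li]{Li} G. Li, Integral basis theorem of cyclotomic Khovanov-Lauda-Rouquier algebras of type A, J. Algebra 482 (2017).

\bibitem[LT]{LT} Y. Li and K. M. Tan, Cores and weights of multipartitions and blocks of Ariki-Koike algebras, arXiv:2408.10626.

\bibitem[LW]{LW} I. Losev and B. Webster, On uniqueness of tensor products of irreducible categorifications, Selecta Math. 21 (2015).

\bibitem[LM]{LM} S. Lyle and A. Mathas, Blocks of cyclotomic Hecke algebras, Adv. Math. 216 (2007).

\bibitem[Mac]{Mac} I. G. Macdonald, Symmetric functions and Hall polynomials, second edition, Oxford University Press, 1995.

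\bibitem[Ri]{Ri} J. Rickard, Morita theory for derived categories, J. London Math. Soc. 39 (1989).

\bibitem[Ro]{Ro} R. Rouquier, Quiver Hecke algebras and 2-Lie algebras, Algebra Colloq. 19 (2012).

\bibitem[SVV]{SVV} P. Shan, M. Varagnolo and E. Vasserot, On the center of quiver Hecke algebras, Duke Math. J. 166 (2017).

\bibitem[Ug]{Ug} D. Uglov, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan-Lusztig polynomials, in: Physical combinatorics, Progr. Math. 191, Birkh\"auser, 2000.

\end{thebibliography}

\end{document}
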